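\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{thm*}{Theorem}
\newtheorem*{conj}{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\domdim}{domdim}
\DeclareMathOperator{\Gpd}{Gpd}
\DeclareMathOperator{\modd}{mod}
\newcommand{\sHom}{\underline{\Hom}}

\title{Gorenstein projective bimodules and tilting modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study how the Gorenstein projective dimension of the regular bimodule of a finite dimensional algebra behaves under derived equivalence. Cruz and Marczinzik conjectured that its vanishing is a derived invariant.

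We disprove this conjecture. Starting from the recent counterexample to the second Tachikawa conjecture, we construct a sequence of algebras, linked by classical tilting modules, on which this dimension takes every non-negative integer value. All of them have infinite dominant dimension. It follows that the validity of the first Tachikawa conjecture for an algebra is not a derived invariant.

We also describe what survives. Finiteness of the dimension is a derived invariant, and a tilting complex of length $n$ changes it by at most $n$. Among the algebras for which it vanishes, the conjecture holds for every gendo-symmetric algebra and fails for every algebra that is not a Morita algebra.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $K$ be a field. Algebras are finite dimensional over $K$, modules are finitely generated right modules, and $\otimes$ means $\otimes_K$. We write $D=\Hom_K(-,K)$, and $\nu_A=-\otimes_A DA$ is the Nakayama functor of an algebra $A$. Dominant dimension is denoted by $\domdim$ and Gorenstein projective dimension by $\Gpd$. With $A^e=A^{op}\otimes A$, put
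$$g(A):=\Gpd_{A^e}A .$$

The Nakayama conjecture for $A$ states that $\domdim A=\infty$ forces $A$ to be selfinjective. The first Tachikawa conjecture for $A$ draws the same conclusion from $\Ext^i_A(DA,A)=0$ for all $i\geq1$. Marczinzik \cite{Mar} showed that $g(A)=0$ if and only if both of these hypotheses hold. Cruz and Marczinzik then proposed the following.

\begin{conj}[{\cite[Conjecture 7.2]{CM}}]
Let $A$ and $B$ be derived equivalent algebras. If $A$ is Gorenstein projective as an $A$-bimodule, then $B$ is Gorenstein projective as a $B$-bimodule.
\end{conj}

The Nakayama and Tachikawa conjectures have since been disproved. OpenAI \cite{O} constructed a symmetric algebra with a non-projective module that has no self-extensions in positive degrees. Enomoto and Marczinzik \cite{EM} proved that, over a fixed field, the Nakayama conjecture and the two Tachikawa conjectures are equivalent as statements about all algebras. They showed the same for the conjecture of Chen and Xi \cite{CX} that infinite dominant dimension is a derived invariant.

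These results give non-selfinjective algebras with $g(A)=0$. The failure of the Chen--Xi conjecture does not by itself decide the conjecture above, whose hypothesis is stronger. In this paper we show that it is false, and that it fails even when infinite dominant dimension is preserved. Recall that a \emph{Morita algebra} is the endomorphism algebra of a generator over a selfinjective algebra (see Theorem \ref{main} and Corollary \ref{equiv}).

\begin{thm*}\label{A}
Let $K$ be a field over which the Nakayama conjecture fails, for instance any extension of $\mathbb F_2(q,H_1,H_2)$. There are non-selfinjective Morita algebras $B_0,B_1,B_2,\dots$ over $K$ such that, for all $m\geq0$:
\begin{enumerate}
\item $B_m$ is the endomorphism algebra of a classical tilting $B_{m+1}$-module,
\item $\domdim B_m=\infty$,
\item $g(B_m)=m$.
\end{enumerate}
In particular, the conjecture of Cruz and Marczinzik is false. Moreover, the first Tachikawa conjecture fails for $B_0$ and holds for $B_m$ for every $m\geq1$.
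\end{thm*}

The failure of the second Tachikawa conjecture is an input, and we do not reprove it. The construction uses two earlier ideas. Enomoto and Marczinzik separate a module from its Nakayama translate by passing to an $r$-fold trivial extension. Hu and Xi \cite{HX} obtain derived equivalences by exchanging one summand of a module along an approximation sequence. What we add is a choice of two summands with no extensions between them, such that the Nakayama translate of the first does have extensions with the second. The second summand can then be shifted freely, and each shift raises $g$ by one.

Outside the class of Morita algebras, no special choice is needed (see Theorem \ref{nonMorita} and Proposition \ref{exist}).

\begin{thm*}\label{B}
Let $A$ be an algebra with $g(A)=0$ that is not a Morita algebra. Let $Q$ be the sum of the indecomposable projective-injective $A$-modules. Then
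$$g\bigl(\End_A(Q\oplus\Omega^{-1}A)\bigr)=1 .$$
Such algebras $A$ exist over every field over which the Nakayama conjecture fails.
\end{thm*}

The module $Q\oplus\Omega^{-1}A$ is the canonical tilting module studied in \cite{CX} and \cite{NRTZ}. The last theorem gives the corrected form of the conjecture (see Theorem \ref{bound} and Proposition \ref{gendo}).

\begin{thm*}\label{C}
Let $B$ be the endomorphism algebra of a tilting complex of length $n$ over an algebra $A$, and suppose that $g(A)<\infty$.
\begin{enumerate}
\item We have $g(B)<\infty$ and $|g(A)-g(B)|\leq n$.
\item If $A$ is gendo-symmetric and $g(A)=0$, then $g(B)=0$.
\end{enumerate}
\end{thm*}

Theorem \ref{A} shows that the bound in (1) is attained for every $n$.

Section \ref{S1} collects the facts that we use about the regular bimodule and about endomorphism algebras. In Section \ref{S2} we prove Theorem \ref{C}. Section \ref{S3} contains the construction for Theorem \ref{A}, and Section \ref{S4} treats algebras that are not Morita algebras.

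\section{The regular bimodule and dominant dimension}\label{S1}

We call a module $V$ \textbf{self-orthogonal} if $\Ext^i(V,V)=0$ for all $i\geq1$. Endomorphisms are multiplied by composition, so $\Hom(V,U)$ is a right $\End(V)$-module.

\subsection{Gorenstein projective dimension of the regular bimodule}

A module $M$ over an algebra $R$ is \textbf{Gorenstein projective} if
$$\Ext^i_R(M,R)=0=\Ext^i_{R^{op}}(\operatorname{Tr}M,R)\quad\text{for all } i\geq1.$$
Its Gorenstein projective dimension is the least length of a resolution by such modules.

\begin{defn}
For an algebra $A$, let $e(A)$ be the supremum of $0$ and of all integers $i\geq1$ with $\Ext^i_A(DA,A)\neq0$.
\end{defn}

\begin{lem}\label{ge}
If $g(A)<\infty$, then $g(A)=e(A)$.
\end{lem}

\begin{proof}
As a bimodule, $A^e\cong\Hom_K(DA,A)$. Hence $\Ext^i_{A^e}(A,A^e)\cong\Ext^i_A(DA,A)$ by \cite[IX, Corollary 4.4]{CE}. If a non-zero $R$-module $M$ has finite Gorenstein projective dimension, this dimension is the largest $i$ with $\Ext^i_R(M,R)\neq0$; see \cite[Theorem 2.20]{H}.
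\end{proof}

\begin{thm}[\cite{Mar}]\label{Mar}
We have $g(A)=0$ if and only if $\domdim A=\infty$ and $e(A)=0$.
\end{thm}

Indeed, the main result of \cite{Mar} says that, for $n\geq2$, we have $\domdim A\geq n$ if and only if $\Ext^i(\operatorname{Tr}A,A^e)=0$ for $1\leq i\leq n$. Here the transpose is taken over $A^e$. The other half of the definition of a Gorenstein projective module is the condition $e(A)=0$, by the isomorphism in the proof of Lemma \ref{ge}.

\subsection{Endomorphism algebras of self-orthogonal generators}

Let $\Gamma$ be an algebra and let $V=\Gamma\oplus Y$ be a self-orthogonal generator-cogenerator. Put $B=\End_\Gamma(V)$ and $H=\Hom_\Gamma(V,-)$.

Part (1) of the next lemma is due to M\"uller \cite[Lemma 3]{Mu}. Part (2) is \cite[Lemma 2.4]{EM}, and part (3) for $U=V$ is \cite[Proposition 2.3]{EM}. We include the proofs, since we also need (3) for another module $U$.

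\begin{lem}\label{end}
With this notation:
\begin{enumerate}
\item $\domdim B=\infty$.
\item If $V$ is not injective, then $B$ is not selfinjective.
\item If $\Ext^i_\Gamma(V,U)=0$ for all $i\geq1$, then
$$\Ext^n_B(DB,HU)\cong\Ext^n_\Gamma(\nu_\Gamma V,U)\quad\text{for all } n\geq0 .$$
\item $\Hom_B(DB,B)\cong\Hom_\Gamma(\nu_\Gamma V,V)$ as $B$-bimodules.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varepsilon\in B$ be the projection onto $\Gamma$. Then $V\cong B\varepsilon$ and $\Hom_\Gamma(V,\Gamma)\cong\varepsilon B$. The $B$-module $H(D\Gamma)\cong D(B\varepsilon)$ is injective. It is also projective, because $D\Gamma\in\add V$.

Let $U$ be as in (3), and let $I^\bullet$ be an injective resolution of $U$. Then $HI^\bullet$ is a resolution of $HU$ by projective-injective $B$-modules. Taking $U=V$ proves (1).

If $B$ is selfinjective, then for $U=V$ the monomorphism $HV\to HI^0$ splits. Since $H$ is fully faithful on $\add V$, the map $V\to I^0$ splits too. This proves (2).

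Finally, we have isomorphisms of $B$-$\Gamma$-bimodules
$$DB\otimes_BV\cong(DB)\varepsilon\cong D(\varepsilon B)\cong\nu_\Gamma V.$$
Adjunction therefore gives $\Hom_B(DB,HZ)\cong\Hom_\Gamma(\nu_\Gamma V,Z)$, naturally in the $\Gamma$-module $Z$. Applying this to $I^\bullet$ proves (3), and applying it to $V$ proves (4).
\end{proof}

\section{Behaviour under derived equivalences}\label{S2}

We say that a tilting complex has \textbf{length} $n$ if, up to shift and homotopy, its terms lie in degrees $-n,\dots,0$. A \textbf{classical tilting module} is a tilting module of projective dimension at most one. Its projective resolution is a tilting complex of length one. For a bounded complex $T$ of projective modules, $\nu_AT$ is formed termwise.

\subsection{Finiteness and a bound}

\begin{lem}\label{formula}
Let $T$ be a tilting complex of length $n$ over $A$, and let $B=\End(T)$. Then
$$\Ext^i_B(DB,B)\cong\Hom_{D^b(\modd A)}(\nu_AT,T[i])\quad\text{for all } i.$$
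Moreover, $e(B)\leq e(A)+n$ and $e(A)\leq e(B)+n$.
\end{lem}

\begin{proof}
By \cite{R1} there is an equivalence $F:D^b(\modd B)\to D^b(\modd A)$ with $FB\cong T$. The object $DB$ represents the functor $D\Hom(B,-)$, and $\nu_AT$ represents $D\Hom(T,-)$. Hence $F(DB)\cong\nu_AT$, which gives the isomorphism.

Place the terms of $T$ in degrees $-n,\dots,0$. By brutal truncation, $\Hom(\nu_AT,T[i])$ vanishes as soon as
$$\Ext_A^{i+p-q}(\nu_AT^p,T^q)=0\quad\text{for all } -n\leq p,q\leq0 .$$
Since $\nu_AT^p\in\add DA$ and $T^q\in\add A$, this holds for $i>e(A)+n$. Thus $e(B)\leq e(A)+n$.

For the other inequality, consider the tilting complex $T'=F^{-1}A$ over $B$. The space $\Hom(B,T'[i])\cong\Hom(T,A[i])$ vanishes for $i>n$. The space $\Hom(T',B[i])\cong\Hom(A,T[i])$ vanishes for $i>0$. So the minimal model of $T'$ has its terms in degrees $0,\dots,n$, and the first inequality applies to $T'$.
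\end{proof}

We use two known results.
\begin{itemize}
\item If $A$ and $B$ are derived equivalent, then there is a triangle equivalence $D^b(\modd A^e)\to D^b(\modd B^e)$ that sends $A$ to $B$ \cite[Proposition 2.5]{R2}.
\item A derived equivalence between two algebras preserves the class of objects that are isomorphic to bounded complexes of Gorenstein projective modules \cite{Ka}. A module belongs to this class exactly when its Gorenstein projective dimension is finite.
\end{itemize}

\begin{thm}\label{bound}
Let $B$ be the endomorphism algebra of a tilting complex of length $n$ over $A$. If $g(A)<\infty$, then $g(B)<\infty$ and $|g(A)-g(B)|\leq n$.
\end{thm}

\begin{proof}
The two results just quoted give $g(B)<\infty$. By Lemma \ref{ge}, we then have $g(A)=e(A)$ and $g(B)=e(B)$. Now apply Lemma \ref{formula}.
\end{proof}

\begin{cor}\label{only e}
Suppose that $g(A)=0$ and that $B$ is derived equivalent to $A$. Then $g(B)=0$ if and only if $e(B)=0$.
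\end{cor}

\subsection{Gendo-symmetric algebras}

An algebra is \textbf{gendo-symmetric} if it is the endomorphism algebra of a generator over a symmetric algebra. Such an algebra satisfies $\Hom_A(DA,A)\cong A$ as bimodules \cite{FK}. In the setting of Lemma \ref{end}, this is part (4) together with $\nu_\Gamma\cong\operatorname{id}$.

\begin{prop}\label{gendo}
Let $A$ be gendo-symmetric with $g(A)=0$. Then $g(B)=0$ for every algebra $B$ that is derived equivalent to $A$.
\end{prop}

\begin{proof}
Since $e(A)=0$, we have $\RHom_A(DA,A)\cong A$ in the derived category of bimodules. Write $B=\End(T)$ for a tilting complex $T$. As $T$ is perfect,
$$\RHom_A(DA,T)\cong T\otimes^{\mathbf L}_A\RHom_A(DA,A)\cong T .$$
By adjunction, $\Hom(\nu_AT,T[i])\cong\Hom(T,T[i])$, which is zero for $i\neq0$. Lemma \ref{formula} gives $e(B)=0$, and Corollary \ref{only e} applies.
\end{proof}

\begin{rem}
The algebra $\End_\Lambda(\Lambda\oplus X)$, for the symmetric algebra $\Lambda$ and the module $X$ of \cite{O}, satisfies the hypotheses of Proposition \ref{gendo}. So the counterexample to the Nakayama conjecture given there is not itself a counterexample to the conjecture of Cruz and Marczinzik.
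\end{rem}

\section{Special class: Morita algebras}\label{S3}

\subsection{The selfinjective base algebra}\label{base}

We start from the following two results.

\begin{thm}[\cite{O}]\label{OAI}
Over $\mathbb F_2(q,H_1,H_2)$, and over every extension of this field, there is a symmetric algebra with a non-projective self-orthogonal module.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{EM}}]\label{EM}
For a field $K$, the following statements are equivalent:
\begin{enumerate}
\item the Nakayama conjecture holds for all $K$-algebras,
\item every self-orthogonal module over a selfinjective $K$-algebra is projective,
\item infinite dominant dimension is a derived invariant of $K$-algebras.
\end{enumerate}
\end{thm}

Assume that the Nakayama conjecture fails over $K$. Fix a selfinjective algebra $\Lambda$ and a non-projective self-orthogonal $\Lambda$-module $X$.

Let $N$ be the path algebra of an oriented $5$-cycle modulo all paths of length two. It is selfinjective. Label its indecomposable projective modules $P_i$, for $i\in\mathbb Z/5$, so that $\nu_NP_i\cong P_{i+1}$. Then the socle of $P_j$ is isomorphic to the top of $P_{j-1}$. Therefore
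\begin{equation}\label{homs}
\Hom_N(P_i,P_j)\cong
\begin{cases}K&\text{if } j\in\{i,i+1\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}

Put $\Gamma=\Lambda\otimes N$. This algebra is selfinjective, because $D\Gamma\cong D\Lambda\otimes DN$ is projective.

\begin{lem}\label{kunneth}
For $\Lambda$-modules $U$ and $U'$, we have $\nu_\Gamma(U\otimes P_i)\cong\nu_\Lambda U\otimes P_{i+1}$ and
$$\Ext^n_\Gamma(U\otimes P_i,U'\otimes P_j)\cong\Ext^n_\Lambda(U,U')\otimes\Hom_N(P_i,P_j).$$
\end{lem}

\begin{proof}
The first isomorphism follows from $D\Gamma\cong D\Lambda\otimes DN$. For the second, note that tensoring a projective resolution of $U$ with $P_i$ gives a projective resolution of $U\otimes P_i$.
\end{proof}

\subsection{The algebras $B_m$}

\begin{defn}
For $m\geq0$, let $X_m=\Omega^m\nu_\Lambda X$ and
$$V_m=\Gamma\oplus(X\otimes P_0)\oplus(X_m\otimes P_2),\qquad B_m=\End_\Gamma(V_m).$$
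\end{defn}

\begin{lem}\label{orth}
The module $V_m$ is a self-orthogonal generator-cogenerator, and it is not injective.
\end{lem}

\begin{proof}
The functors $\Omega$ and $\nu_\Lambda$ are triangle autoequivalences of the stable category of $\Lambda$. Hence $X_m$ is self-orthogonal. By \eqref{homs},
$$\Hom_N(P_0,P_2)=0=\Hom_N(P_2,P_0).$$
Since $\Gamma$ is projective and injective, Lemma \ref{kunneth} shows that $V_m$ is self-orthogonal. The summand $X\otimes P_0$ is not projective, because its restriction to $\Lambda$ is $X\oplus X$. So it is not injective either.
\end{proof}

\begin{prop}\label{ext}
For $n\geq1$, we have
$$\Ext^n_{B_m}(DB_m,B_m)\cong\sHom_\Lambda(X,\Omega^{m-n}X).$$
In particular, $e(B_m)=m$.
\end{prop}

\begin{proof}
By Lemmas \ref{orth} and \ref{end}(3), the left hand side is $\Ext^n_\Gamma(\nu_\Gamma V_m,V_m)$. Up to projective summands,
$$\nu_\Gamma V_m\cong(\nu_\Lambda X\otimes P_1)\oplus(\nu_\Lambda X_m\otimes P_3).$$
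By \eqref{homs}, the spaces $\Hom_N(P_1,P_0)$, $\Hom_N(P_3,P_0)$ and $\Hom_N(P_3,P_2)$ vanish, while $\Hom_N(P_1,P_2)\cong K$. So Lemma \ref{kunneth} leaves a single term:
$$\Ext^n_\Gamma(\nu_\Gamma V_m,V_m)\cong\Ext^n_\Lambda(\nu_\Lambda X,\Omega^m\nu_\Lambda X)\cong\sHom_\Lambda(X,\Omega^{m-n}X).$$
For $n>m$, this is $\Ext^{n-m}_\Lambda(X,X)=0$. For $n=m\geq1$, it is the stable endomorphism ring of $X$, which is non-zero because $X$ is not projective.
\end{proof}

\begin{prop}\label{tilt}
There is a classical tilting $B_{m+1}$-module with endomorphism algebra $B_m$.
\end{prop}

\begin{proof}
Write $V=V_{m+1}$ and $H=\Hom_\Gamma(V,-)$. Since $V$ is self-orthogonal, the natural functor $K^b(\add V)\to D^b(\modd\Gamma)$ is fully faithful. Also, $H$ identifies $K^b(\add V)$ with $K^b(\add B_{m+1})$.

A projective cover $E\to X_m$ gives an exact sequence of $\Gamma$-modules
$$0\to X_{m+1}\otimes P_2\to E\otimes P_2\to X_m\otimes P_2\to0,$$
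whose middle term is projective. Let $C\in K^b(\add V)$ be the complex
$$X_{m+1}\otimes P_2\longrightarrow(E\otimes P_2)\oplus\Gamma\oplus(X\otimes P_0)$$
in degrees $-1$ and $0$, with differential the inclusion into the first summand.

In $D^b(\modd\Gamma)$ we have $C\cong V_m$. By full faithfulness and Lemma \ref{orth}, we get $\End(C)\cong B_m$ and $\Hom(C,C[i])=0$ for $i\neq0$. The thick subcategory generated by $C$ contains $\Gamma$ and $X\otimes P_0$. It contains $E\otimes P_2\in\add\Gamma$, and hence also $X_{m+1}\otimes P_2$. So it is all of $K^b(\add V)$.

Thus $HC$ is a two-term tilting complex over $B_{m+1}$. Its differential is injective because $H$ is left exact. Therefore it is the projective resolution of a classical tilting module.
\end{proof}

\subsection{The counterexample}

\begin{thm}\label{main}
The algebras $B_m$ are pairwise derived equivalent non-selfinjective Morita algebras, with $\domdim B_m=\infty$ and $g(B_m)=m$. The first Tachikawa conjecture fails for $B_0$ and holds for $B_m$ when $m\geq1$.
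\end{thm}

\begin{proof}
By Lemmas \ref{orth} and \ref{end}, each $B_m$ is a non-selfinjective Morita algebra of infinite dominant dimension. Proposition \ref{tilt} gives the derived equivalences, and Proposition \ref{ext} gives $e(B_m)=m$. The statements on the first Tachikawa conjecture follow: its hypothesis holds for $B_0$ and fails for $m\geq1$.

Theorem \ref{Mar} now shows that $g(B_0)=0$ and that $g(B_m)\neq0$ for $m\geq1$. This already disproves the conjecture of Cruz and Marczinzik. By Theorem \ref{bound}, every $g(B_m)$ is finite. So $g(B_m)=e(B_m)=m$ by Lemma \ref{ge}.
\end{proof}

Together with Proposition \ref{tilt} and Theorem \ref{OAI}, this proves Theorem \ref{A}. Composing $n$ of the equivalences gives a tilting complex of length $n$ relating $B_n$ and $B_0$. Hence the bound in Theorem \ref{bound} is sharp.

\begin{exm}
Take for $\Lambda$ and $X$ the symmetric algebra and the module of Theorem \ref{OAI}. Auslander--Reiten duality gives
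$$\sHom_\Lambda(X,\Omega^jX)\cong D\sHom_\Lambda(X,\Omega^{1-j}X)$$
for every integer $j$. This space is therefore non-zero exactly for $j=0$ and $j=1$. By Proposition \ref{ext}, for $n\geq1$ the group $\Ext^n_{B_m}(DB_m,B_m)$ is non-zero exactly when $n=m-1$ or $n=m$.
\end{exm}

\begin{cor}\label{equiv}
For every field $K$, the following statements are equivalent:
\begin{enumerate}
\item the conjecture of Cruz and Marczinzik holds for all $K$-algebras,
\item the validity of the first Tachikawa conjecture is a derived invariant of $K$-algebras,
\item the Nakayama conjecture holds for all $K$-algebras.
\end{enumerate}
All three fail over every extension of $\mathbb F_2(q,H_1,H_2)$.
\end{cor}

\begin{proof}
If (3) fails, then (1) and (2) fail by Theorem \ref{main}.

Assume (3). If $e(A)=0$, then $\End_A(A\oplus DA)$ has infinite dominant dimension by Lemma \ref{end}(1), so it is selfinjective. By Lemma \ref{end}(2), $A$ is selfinjective. Thus the first Tachikawa conjecture holds for all $K$-algebras, which gives (2).

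Next let $g(A)=0$, and let $B$ be derived equivalent to $A$. Theorems \ref{Mar} and \ref{EM} give $\domdim B=\infty$. So $B$ is selfinjective, and $g(B)=0$ by Theorem \ref{Mar}. This gives (1).

The last assertion follows from Theorems \ref{OAI} and \ref{EM}.
\end{proof}

\section{Special class: Algebras that are not Morita algebras}\label{S4}

\subsection{The canonical tilting module}

Let $A$ be an algebra with $\domdim A\geq2$, and let $Q$ be the sum of the indecomposable projective-injective $A$-modules. We use two facts.
\begin{itemize}
\item The module $T=Q\oplus\Omega^{-1}A$ is a classical tilting module; see \cite{CX} and \cite[Theorem 1]{NRTZ}.
\item The algebra $A$ is a Morita algebra if and only if $\add\nu_AQ=\add Q$; see \cite{KY} and \cite[Proposition 4.2(1)]{EM}.
\end{itemize}

\begin{lem}\label{ext1}
If $A$ is not a Morita algebra, then $B=\End_A(T)$ satisfies $\Ext^1_B(DB,B)\neq0$.
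\end{lem}

\begin{proof}
Let $0\to A\to I\to L\to0$ be exact, with $I$ the injective envelope of $A$, so that $L=\Omega^{-1}A$. Since $I$ is projective, $L^\bullet=(A\to I)$ is a projective resolution of $L$.

By Lemma \ref{formula}, the space $\Hom(\nu_AL^\bullet,Q[1])$ is a direct summand of $\Ext^1_B(DB,B)$. As $Q$ is injective, this space is the cokernel of
$$\Hom_A(\nu_AI,Q)\to\Hom_A(\nu_AA,Q).$$
Put $P=\Hom_A(DA,Q)$, which is a projective module with $\nu_AP\cong Q$. By adjunction, the cokernel is that of $\Hom_A(I,P)\to\Hom_A(A,P)$. So it is $\Ext^1_A(L,P)$.

The modules $P$ and $Q$ have the same number of non-isomorphic indecomposable summands. If $P$ were injective, we would get $\add P=\add Q$, and $A$ would be a Morita algebra. Hence $P$ has an indecomposable summand $P'$ that is not injective. Its cosyzygy is a summand of $L$, and $\Ext^1_A(\Omega^{-1}P',P')\neq0$. Thus $\Ext^1_A(L,P)\neq0$.
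\end{proof}

\begin{thm}\label{nonMorita}
If $g(A)=0$ and $A$ is not a Morita algebra, then $g(\End_A(T))=1$.
\end{thm}

\begin{proof}
By Theorem \ref{Mar}, $\domdim A=\infty$, so the module $T$ is tilting. Put $B=\End_A(T)$. Theorem \ref{bound} gives $g(B)\leq1$. Lemmas \ref{ge} and \ref{ext1} give $g(B)=e(B)\geq1$.
\end{proof}

\begin{rem}
In this situation $\domdim B\leq1$ by \cite[Proposition 4.17(1)]{CX}. So both conditions of Theorem \ref{Mar} are lost. For the algebras of Section \ref{S3}, only the condition $e=0$ is lost.
\end{rem}

\subsection{Existence}

We keep the notation of Section \ref{base}.

\begin{prop}\label{exist}
Let $V=\Gamma\oplus(X\otimes P_0)$, let $S=\End_\Gamma(V)$, and let $A=\End_S(S\oplus DS)$. Then $g(A)=0$, and $A$ is not a Morita algebra.
\end{prop}

\begin{proof}
Write $\nu=\nu_\Gamma$, which is an autoequivalence of $\modd\Gamma$. By \eqref{homs}, we have $\Hom_N(P_1,P_0)=0=\Hom_N(P_2,P_0)$. So Lemma \ref{kunneth} gives
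\begin{equation}\label{three}
\Ext^n_\Gamma(\nu^jV,V)=0\quad\text{for } n\geq1 \text{ and } j=0,1,2 .
\end{equation}
By Lemma \ref{end} and the cases $j=0,1$, the algebra $S$ is not selfinjective and $e(S)=0$. Hence $W=S\oplus DS$ is a self-orthogonal generator-cogenerator over $S$, and $\domdim A=\infty$.

By Lemma \ref{end}(3), the equality $e(A)=0$ amounts to $\Ext^n_S(\nu_SW,W)=0$ for all $n\geq1$. We have $\nu_SW\cong DS\oplus(DS\otimes_SDS)$. So it remains to show that $\Ext^n_S(DS\otimes_SDS,S)=0$.

For $n\geq1$, we have $D\Tor_n^S(DS,DS)\cong\Ext^n_S(DS,S)=0$. Derived adjunction therefore gives
$$\Ext^n_S(DS\otimes_SDS,S)\cong\Ext^n_S\bigl(DS,\Hom_S(DS,S)\bigr).$$
By Lemma \ref{end}(4), the right $S$-module $\Hom_S(DS,S)$ is isomorphic to $\Hom_\Gamma(V,\nu^{-1}V)$. The case $j=1$ of \eqref{three} allows us to apply Lemma \ref{end}(3) with $U=\nu^{-1}V$. The group above is thus
$$\Ext^n_\Gamma(\nu V,\nu^{-1}V)\cong\Ext^n_\Gamma(\nu^2V,V)=0 .$$
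Hence $e(A)=0$, and $g(A)=0$ by Theorem \ref{Mar}.

Finally, in the Morita--Tachikawa correspondence the base algebra $S$ is determined by $A$ up to Morita equivalence \cite[Theorem 2]{Mu}. Since $S$ is not selfinjective, $A$ is not a Morita algebra.
\end{proof}

Theorem \ref{nonMorita} and Proposition \ref{exist} together prove Theorem \ref{B}.

\end{document}
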